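\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zl}{\mathbb{Z}/\ell}
\newcommand{\Zln}{\mathbb{Z}/\ell^{\nu}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\hEt}{\hat{\mathrm{Et}}\,}
\newcommand{\hMU}{\widehat{MU}}
\newcommand{\hS}{\hat{\mathcal S}}
\newcommand{\hSH}{\widehat{\mathcal{SH}}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\holim}{\operatorname*{holim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Profinite \'Etale Cobordism via Finite Quotients}
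\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Quick's main results on profinite \'etale cobordism: the Atiyah--Hirzebruch spectral sequence and, over a separably closed field, the coefficients, the orientation and the comparison with algebraic cobordism. The spaces of the spectrum $MU/\ell^\nu$ have fibrant models with finitely many simplices in each degree. Hence the mod $\ell^\nu$ cobordism of a profinite space is the colimit of the ordinary mod $\ell^\nu$ cobordism of its degreewise finite quotients. With this formula one needs no stable model structure on profinite spectra, no K\"unneth theorem and no lifting to characteristic zero.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}

Our goal is to reduce the basic theorems on profinite \'etale cobordism to classical homotopy theory.

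Fix a prime $\ell$ and a field $k$ of characteristic different from $\ell$. Modelling his construction on Friedlander's \'etale K-theory, Quick \cite{Q1} defined groups $\hMU{}^*_\et(X)$ by evaluating the profinite completion of $MU$ on the profinite \'etale homotopy type of $X$. His main results, Theorems 1.1--1.3 of \cite{Q1}, are the following three. We prove them for the groups as he defines them. The first is proved in Section 5.1.

\begin{theorem}\label{A}
1. If $k$ is separably closed, then
\[
\hMU{}^*_\et(k)\cong MU^*\otimes\Z_\ell
\quad\text{and}\quad
\hMU{}^*_\et(k;\Zln)\cong MU^*\otimes\Zln .
\]
2. For any $k$ and any smooth $k$-scheme $X$ of finite type there is a conditionally convergent spectral sequence
\[
E_2^{p,q}=H^p_\et(X;\Zln\otimes MU^q)\Longrightarrow \hMU{}^{p+q}_\et(X;\Zln).
\]
Together with its abutment, it is a filtered colimit of strongly convergent spectral sequences. It converges strongly whenever $\lim^1_rE_r=0$, in particular if $\mathrm{cd}_\ell\,k<\infty$ or if the groups $H^p_\et(X;\Zln)$ are finite.
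\end{theorem}

The other two are proved in Sections 5.2 and 6. As in \cite[\S7.4]{Q1}, $\Sm/k$ is the category of smooth quasi-projective $k$-schemes.

\begin{theorem}\label{B}
Let $k$ be separably closed. Then $\hMU{}^*_\et(-)$ and $\hMU{}^*_\et(-;\Zln)$ are oriented ring cohomology theories on $\Sm/k$ in the sense of Panin. In particular, they have transfers for projective morphisms. Except for coefficients $\Z/2$, they are graded commutative and their even parts are oriented cohomology theories in the sense of Levine and Morel.
\end{theorem}

\begin{theorem}\label{C}
Let $k$ be separably closed. There is a morphism of oriented theories $\phi:MGL^{p,q}(X)\to\hMU{}^p_\et(X)$ on $\Sm/k$ such that the canonical map $\theta_{\hMU}$ is the composite
\[
\Omega^*(X)\xrightarrow{\ \theta_{MGL}\ }MGL^{2*,*}(X)\xrightarrow{\ \phi\ }\hMU{}^{2*}_\et(X).
\]
The same factorization holds with $\Zln$-coefficients.
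\end{theorem}

Two qualifications do not appear in the introduction of \cite{Q1}.

The first concerns the word ``convergent''. Quick's criterion for strong convergence is the same $\lim^1$ condition \cite[\S4.4]{Q1}. He verifies it in \cite[\S7.3]{Q1} by the finiteness of \'etale cohomology, which holds over a separably closed field but fails for $\Spec\mathbb Q$. If his statement is read as strong convergence over every field, then one case is proved neither there nor here: that in which $\mathrm{cd}_\ell\,k=\infty$ and some $H^p_\et(X;\Zln)$ is infinite.

The second concerns commutativity. The spectrum $MU/2$ has no commutative product \cite[\S2]{St}. Panin's definition, which is the one in Quick's theorem, does not require commutativity, and Theorems \ref{B} and \ref{C} include $\Z/2$-coefficients.

The proofs in \cite{Q1}, and the later versions in \cite{Q2,Q3}, begin by constructing a stable model structure on profinite spectra. They use Bousfield--Kan completion for the coefficients, Dehon's analysis of profinite skeleta \cite{De} for the spectral sequence, and K\"unneth formulas for projective bundles. The orientation and $\phi$ come from an extension of the \'etale homotopy type to motivic spectra, and the image of $MGL$ is identified by lifting to characteristic zero. There is also a sheaf-theoretic approach to generalized \'etale cohomology \cite{Ja,ELSO}. It starts from a different definition, and applying it to Quick's groups requires a comparison with profinite spectra.

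We replace these steps by one formula. For every profinite space $Y$,
\begin{equation}\label{formula}
\hMU{}^*(Y;\Zln)\cong\colim_R\,MU^*(Y/R;\Zln),
\end{equation}
where $Y/R$ runs through all degreewise finite quotients of $Y$. The integral theory is the $\ell$-completion of the corresponding colimit of spectra. The spectral sequence is then the colimit of the classical ones, and the products are the classical products.

Finite Postnikov systems are the basis of the completions of Sullivan \cite{Su} and Morel \cite{Mo}. For a target with only finitely many nonzero homotopy groups, a colimit formula of this kind is due to Dehon \cite[Proposition 1.3.2]{De}. Our observation is that the target need not be truncated when all quotients $Y/R$ are used. The other devices are known. Spectral sequences for pro-objects appear in \cite{Fr,Is}, induction over a Postnikov tower is standard, and Section 6.1 follows Hoyois's treatment of periodic $E_\infty$-algebras \cite[\S3]{Ho}.

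\subsection{Survey of the paper}

Section 2 proves the unstable form of (\ref{formula}) and Section 3 the stable form. Section 4 derives the spectral sequence and a lemma that reduces statements about cobordism to mod $\ell$ cohomology. Sections 5 and 6 apply this to schemes.

We use no result of \cite{Q1,Q2,Q3,De}. From profinite homotopy theory we take only Morel's unstable model structure, which enters the definition of the theory. Like Quick, we use Panin's general construction of transfers from Chern classes. The universal properties of $\mathcal{SH}(k)$ and $MGL$ are needed only for Theorem \ref{C}.

\section{Profinite spaces}

We show that a loop space whose homotopy groups are finite abelian $\ell$-groups has a model that is already a fibrant profinite space. Every map from a profinite space to this model factors through a degreewise finite quotient.

\subsection{Locally constant maps}

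Let $\hS$ be the category of simplicial profinite sets, or \emph{profinite spaces}. By Morel \cite{Mo}, it is a simplicial model category in which the cofibrations are the monomorphisms and the weak equivalences are the isomorphisms on continuous cohomology $H^*(-;\Zl)$. We write $\Map$ for pointed mapping spaces and $[-,-]$ for maps in the pointed homotopy category.

Degreewise profinite completion $K\mapsto\hat K$ is left adjoint to the forgetful functor from $\hS$ to simplicial sets. If $K$ is degreewise finite, then $\hat K=K$. For a finite abelian group $\pi$ and a cofiltered diagram $Y_i$ in $\hS$ we have
\begin{equation}\label{coh}
H^*(\hat K;\pi)=H^*(K;\pi),\qquad H^*(\lim_iY_i;\pi)=\colim_iH^*(Y_i;\pi).
\end{equation}
Both identities already hold for cochains.

\begin{defn}
For a pointed profinite space $Y$ and a pointed simplicial set $K$, put
\[
\Map_c(Y,K)=\colim_R\Map(Y/R,K),
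\]
where $R$ runs through the simplicial equivalence relations on $Y$ that are open in each degree.
\end{defn}

The colimit is filtered, so $\Map_c(Y,-)$ preserves Kan complexes, weak equivalences between them, and loop spaces. Its $q$-simplices are the pointed maps $Y\to K^{\Delta[q]}$ that are locally constant in each degree, since such a map factors through the quotient by its kernel relation. This description is functorial in $Y$. It also gives a natural map
\begin{equation}\label{can}
\Map_c(Y,K)\longrightarrow\Map(Y,\hat K),
\end{equation}
which is an isomorphism if $K$ is degreewise finite.

\subsection{Degreewise finite fibrant models}

Call a pointed Kan complex $K$ \emph{admissible} if it is equivalent to a loop space and each $\pi_mK$, $m\ge0$, is a finite abelian $\ell$-group. Infinitely many of these groups may be nonzero.

\begin{lemma}\label{model}
An admissible $K$ is pointed homotopy equivalent to the limit $K'$ of a Postnikov tower $\cdots\to K'(1)\to K'(0)\to K'(-1)=*$ with the following properties. The Kan complexes $K'$ and $K'(m)$ are degreewise finite, and the maps of the tower are fibrations in $\hS$. In particular, $K'$ is fibrant in $\hS$.
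\end{lemma}

\begin{proof}
The components of a loop space are simple and homotopy equivalent to one another. By classical Postnikov theory \cite[\S25]{Ma}, we may therefore take $K'(m)\to K'(m-1)$ to be a base change of the coboundary map
\[
\delta:L(\pi,m)\to K(\pi,m+1),\qquad \pi=\pi_mK .
\]
The $q$-simplices of the source are the normalized $m$-cochains on $\Delta[q]$, and those of the target are the normalized $(m+1)$-cocycles. Both groups are finite, and both vanish for $q<m$. In each degree the tower thus consists of finite sets and is eventually constant. So $K'$ is degreewise finite.

It remains to see that $\delta$ is a fibration in $\hS$; compare \cite[Lemme 2]{Mo}. Let $Y\subset Y'$ be a trivial cofibration, and let $N^*$ denote normalized continuous cochains with values in $\pi$. The map $N^*Y'\to N^*Y$ is surjective, because locally constant functions extend from closed subsets and $N^*$ is a natural summand of the full cochain complex. It is a quasi-isomorphism by induction on the order of $\pi$. Its kernel is therefore acyclic.

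A lifting problem consists of $a\in N^mY$ and a cocycle $z\in N^{m+1}Y'$ with $z|_Y=\delta a$. Extend $a$ to $a'\in N^mY'$. Then $z-\delta a'=\delta b$ for some $b$ vanishing on $Y$, and $a'+b$ is the required lift.
\end{proof}

\begin{prop}\label{key}
Let $K$ be admissible and let $Y$ be a pointed profinite space.

1. If $\hat K\to Z$ is a weak equivalence to a fibrant pointed profinite space, then $\Map_c(Y,K)\to\Map(Y,Z)$ is a weak equivalence.

2. The map $\Map_c(Y,K)\to\holim_m\Map_c(Y,\tau_{\le m}K)$ is a weak equivalence.
\end{prop}

\begin{proof}
Choose a pointed homotopy equivalence $K'\to K$ as in Lemma \ref{model}. It induces weak equivalences on completions and on $\Map_c(Y,-)$, so we may assume $K=K'$. Then $\Map_c(Y,K)=\Map(Y,K)$ by (\ref{can}). The first claim holds because $K\to Z$ is a weak equivalence between fibrant objects. The second holds because $\Map(Y,K)$ is the limit of the tower of Kan fibrations $\Map(Y,K'(m))=\Map_c(Y,K'(m))$.
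\end{proof}

\begin{remark}
The quotients $Y/R$ cannot be replaced by an arbitrary presentation of $Y$ as a cofiltered limit. For example, the identity of $K'=\lim K'(m)$ need not factor through any $K'(m)$, even up to homotopy.
\end{remark}

\section{Profinite spectra}

We recall Quick's definition of the stable category and compute the maps into a completed spectrum. To do so we exhibit an equivalent $\Omega$-spectrum directly.

\subsection{The stable category}

A \emph{profinite spectrum} $Z$ is a sequence of pointed profinite spaces with maps $S^1\wedge Z_n\to Z_{n+1}$. Levelwise weak equivalences and fibrations form a simplicial model structure, by the usual induction on the level \cite[Proposition 2.2]{BF}. This induction uses only the axioms for $\hS$. A spectrum is cofibrant if its structure maps are monomorphisms.

A profinite spectrum $P$ is an \emph{$\Omega$-spectrum} if all $P_n$ are fibrant and all $P_n\to\Omega P_{n+1}$ are weak equivalences. For a pointed profinite space $Y$, the spaces $\Map(Y,P_n)$ then form an ordinary $\Omega$-spectrum $\Map(Y,P_\bullet)$.

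\begin{defn}[{\cite[\S\S3.1, 4.1]{Q1}}]
A map of profinite spectra is a \emph{stable equivalence} if it induces a weak equivalence on mapping spaces, derived for the level structure, into every profinite $\Omega$-spectrum. The category $\hSH$ is the localization at these maps. We set
\[
Z^n(Y)=\operatorname{Hom}_{\hSH}(\Sigma^\infty Y,Z[n]),
\]
where $Z[n]_m=Z_{m+n}$, read as a point if $m+n<0$. For an ordinary spectrum $E$ of simplicial sets, $\hat E$ is its levelwise completion.
\end{defn}

\begin{lemma}\label{formal}
1. A map that is a weak equivalence in all sufficiently high levels is a stable equivalence.

2. Completion preserves stable equivalences.

3. If $P$ is a profinite $\Omega$-spectrum, then $P^n(Y)=\pi_{-n}\Map(Y,P_\bullet)$.
\end{lemma}

\begin{proof}
1. Let $Z$ be cofibrant and $P$ an $\Omega$-spectrum. Then $\Map(Z,P)$ is the limit of the tower of fibrations
\[
T_0=\Map(Z_0,P_0),\qquad T_n=T_{n-1}\times_{\Map(S^1\wedge Z_{n-1},P_n)}\Map(Z_n,P_n).
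\]
By induction, $T_n\to\Map(Z_n,P_n)$ is a weak equivalence, being the base change of one along a Kan fibration. A map of cofibrant spectra as in the statement thus induces weak equivalences on $T_n$ for large $n$, and hence on the limit.

2. Completion preserves level equivalences and cofibrant spectra. By adjunction $\Map(\hat E,P)=\Map(E,|P|)$, and the underlying spectrum $|P|=\Map(S^0,P_\bullet)$ is an $\Omega$-spectrum.

3. Let $h$ be the presheaf represented by $P$ on the level homotopy category. It inverts stable equivalences, so it descends to $\hSH$. Restriction of presheaves along a localization is fully faithful. Hence $\operatorname{Nat}(h,G)=G(P)$ for every presheaf $G$ on $\hSH$, which says that $P$ also represents $h$ on $\hSH$. Since $h(\Sigma^\infty Y)=[Y,P_0]$, this is the case $n=0$. In general, put $P_{-j}=\Omega^jP_0$. By part 1, $P[n]$ is stably equivalent to the $\Omega$-spectrum $(P_{m+n})_{m\ge0}$, to which the case $n=0$ applies.
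\end{proof}

\subsection{Profinite completion of spectra}

By Lemma \ref{formal} we may represent ordinary spectra by $\Omega$-spectra of Kan complexes, and we do so from now on. Write $E/\ell^\nu$ for the cofibre of $\ell^\nu:E\to E$, and $E^\wedge_\ell=\holim_\nu E/\ell^\nu$.

\begin{defn}
Let $F(Y;E)$ be the $\Omega$-spectrum with spaces $\Map_c(Y,E_n)$, and put $D(Y;E)=F(Y;E)^\wedge_\ell$.
\end{defn}

Thus $F(Y;E)$ is the filtered colimit of the ordinary function spectra from $Y/R$ to $E$. In particular, $F$ and $D$ are exact in $E$.

\begin{theorem}\label{comparison}
Let $E$ be a connective spectrum with finitely generated homotopy groups. There are a profinite $\Omega$-spectrum $P$, a map $\hat E\to P$ that is a weak equivalence in levels $n\ge1$, and an equivalence $\Map(Y,P_\bullet)\simeq D(Y;E)$ natural in $Y$. Consequently
\[
\hat E^n(Y)\cong\pi_{-n}D(Y;E)\quad(n\in\Z),\qquad
\hat E^n(Y)\cong[Y,\widehat{E_n}]\quad(n\ge1),
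\]
naturally in $Y$ and $E$.
\end{theorem}

\begin{proof}
In the level structure, replace the tower $\widehat{E/\ell^\nu}$ by an equivalent tower $P(\nu)$ of fibrations between fibrant objects. Put $P=\lim_\nu P(\nu)$. As a homotopy limit, this is functorial in $E$ up to level equivalence.

The spaces of $E/\ell^\nu$ are admissible. So Proposition \ref{key} gives a levelwise equivalence
\[
\Map(Y,P_\bullet)\simeq\holim_\nu F(Y;E/\ell^\nu)\simeq D(Y;E).
\]
The right side is an $\Omega$-spectrum for every $Y$. By the Yoneda lemma, $P$ is an $\Omega$-spectrum.

Now fix $n\ge1$ and put $B_\nu=(E/\ell^\nu)_n$. The spaces $E_n$ and $B_\nu$ are connected. By (\ref{coh}), we must show that
\begin{equation}\label{edge}
\colim_\nu H^*(B_\nu;\Zl)\longrightarrow H^*(E_n;\Zl)
\end{equation}
is bijective. The homotopy fibre of $E_n\to B_\nu$ is $E_n$, and the transition maps between these fibres are multiplication by $\ell$.

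Multiplication by $\ell^j$ is zero on $H_t(E_n;\Zl)$ for $0<t<\ell^j$. We recall the standard reason. The graded linear endomorphisms of the connected Hopf algebra $H_*(E_n;\Zl)$ form a $\Zl$-algebra under convolution. Let $e$ be its unit and write $\mathrm{id}=e+J$. Multiplication by $\ell^j$ induces $(e+J)^{*\ell^j}=e+J^{*\ell^j}$. Here $e$ vanishes in positive degrees, and $J^{*\ell^j}$ vanishes in degrees below $\ell^j$ because $J$ vanishes in degree $0$.

It follows that the colimit of the cohomology Serre spectral sequences of the maps $E_n\to B_\nu$ is concentrated in the bottom row. This proves that (\ref{edge}) is bijective. The two formulas now follow from Lemma \ref{formal}.
\end{proof}

\section{Generalized cohomology theories on profinite spaces}

We draw two consequences from the Postnikov tower of the coefficient spectrum. From now on $Y$ is unpointed, and we add a disjoint base point without changing the notation.

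\subsection{Atiyah--Hirzebruch spectral sequence}

Let $E$ be a connective spectrum whose homotopy groups are finite $\ell$-groups. Applying the second part of Proposition \ref{key} in each level gives
\begin{equation}\label{post}
F(Y;E)\simeq\holim_mF(Y;\tau_{\le m}E).
\end{equation}
Each term of the tower is killed by a power of $\ell$. Hence $F(Y;E)$ is $\ell$-complete and agrees with $D(Y;E)$. Theorem \ref{comparison} then reads
\[
\hat E^*(Y)\cong\colim_RE^*(Y/R),
\]
which for $E=MU/\ell^\nu$ is (\ref{formula}).

\begin{theorem}\label{ahss}
For such an $E$ and any profinite space $Y$ there is a conditionally convergent spectral sequence
\[
E_2^{p,q}=H^p(Y;\pi_{-q}E)\Longrightarrow\hat E^{p+q}(Y).
\]
It converges strongly if $\lim^1_rE_r=0$, in particular if all $E_2^{p,q}$ are finite or if $E_2^{p,*}=0$ for large $p$. Together with its abutment, it is the filtered colimit of the spectral sequences of the $Y/R$, and these converge strongly.
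\end{theorem}

\begin{proof}
Take the spectral sequence of the tower (\ref{post}). Its $m$-th fibre is $F(Y;\Sigma^mH\pi_mE)$, whose homotopy group in degree $-n$ is
\[
\colim_RH^{n+m}(Y/R;\pi_mE)=H^{n+m}(Y;\pi_mE).
\]
This is the stated $E_2$-term. The equivalence (\ref{post}) gives conditional convergence. The criterion for strong convergence is Boardman's theorem on conditionally convergent half-plane spectral sequences \cite[Theorem 7.1]{Bo}. In the two special cases each $E_r^{p,q}$ is eventually constant in $r$, so the criterion applies.

By definition, both the tower and $F(Y;E)$ are the colimits of those for the $Y/R$. The $E_2$-terms for $Y/R$ are finite.
\end{proof}

\subsection{Reduction to mod $\ell$ cohomology}

The diagonals of the $Y/R$ make $D(Y;-)$ a lax symmetric monoidal functor on spectra, naturally in $Y$. Indeed, function spectra have such a structure, and filtered colimits and $\ell$-completion preserve it. So $D(Y;MU)$ is an $E_\infty$-ring, and it acts on $D(Y;E)$ naturally in the $MU$-module $E$.

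\begin{lemma}\label{devissage}
Let $T$ be a functor from $MU$-modules to spectra, obtained from functors $D(Y;-)$ by finitely many sums, shifts and fibres of natural transformations. If $T(H\Zl)=0$, then $T(MU)=0$ and $T(MU/\ell^\nu)=0$.
\end{lemma}

\begin{proof}
The functor $T$ is exact and has $\ell$-complete values. By (\ref{post}),
\[
T(MU/\ell)\simeq\holim_mT(\tau_{\le m}(MU/\ell)).
\]
As $MU$-modules, the layers of the Postnikov tower of $MU/\ell$ are finite sums of shifts of $H\Zl$. Hence $T(MU)/\ell=T(MU/\ell)=0$. Completeness gives $T(MU)=0$, and exactness gives the other claim.
\end{proof}

\section{Profinite \'etale cobordism}

We now take $Y$ to be an \'etale homotopy type. Theorem \ref{A} follows at once. For Theorem \ref{B} we construct first Chern classes from Kummer theory and check the axioms with Lemma \ref{devissage}.

\subsection{Coefficients and the spectral sequence}

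For a noetherian scheme $X$, let $\hEt X=\lim_U\widehat{\pi_0(U)}$. Here $U$ runs through Friedlander's rigid \'etale hypercoverings of $X$, and $\pi_0(U)$ is the simplicial set of connected components. Quick's groups are
\[
\hMU{}^*_\et(X)=\hMU{}^*(\hEt X),\qquad
\hMU{}^*_\et(X;\Zln)=\big(\widehat{MU/\ell^\nu}\big)^*(\hEt X).
\]
The groups of an open pair $(X,V)$ are those of the homotopy cofibre of $\hEt V_+\to\hEt X_+$. Put
\[
A(X;E)=D(\hEt X;E),\qquad A(X,V;E)=\operatorname{fib}\big(A(X;E)\to A(V;E)\big).
\]
Write $A^n=\pi_{-n}A$, and omit $E$ when $E=MU$. By Theorem \ref{comparison}, Quick's groups are $A^*(-)$ and $A^*(-;MU/\ell^\nu)$.

For a finite abelian group $\pi$, the cochain complex of $\hEt X$ is $\colim_U\Gamma(U_\bullet,\pi)$. By Verdier's hypercovering theorem in the form of \cite[Proposition 5.9]{Fr}, this complex computes \'etale cohomology:
\begin{equation}\label{verdier}
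A(X;H\pi)\simeq R\Gamma_\et(X,\pi).
\end{equation}
The identification is natural in $X$ on the level of complexes and respects cup products.

\begin{proof}[Proof of Theorem \ref{A}]
The groups $\pi_mMU$ are finitely generated and free. If $k$ is separably closed, then $\hEt\Spec k\to *$ is a weak equivalence by (\ref{verdier}). So $A(\Spec k;E)\simeq E^\wedge_\ell$ for $E=MU$ and $E=MU/\ell^\nu$. This gives part 1.

Part 2 is Theorem \ref{ahss} for $Y=\hEt X$ and $E=MU/\ell^\nu$, combined with (\ref{verdier}). If $\mathrm{cd}_\ell\,k$ is finite, the $E_2$-term vanishes for $p>2\dim X+\mathrm{cd}_\ell\,k$ by \cite[VI, \S1]{Mi}.
\end{proof}

\subsection{The orientation}

For the rest of the paper $k$ is separably closed. Fix compatible isomorphisms $\mu_{\ell^\nu}\cong\Zln$. For $X$ in $\Sm/k$ the groups $H^1_\et(X;\Zln)$ are finite \cite[VI.5.5]{Mi}. The Milnor sequence and Theorem \ref{comparison} for $H\Z$ therefore give
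\[
\lim_\nu H^2_\et(X;\Zln)\cong A^2(X;H\Z)\cong[\hEt X_+,\widehat{K(\Z,2)}].
\]
The Kummer classes of a line bundle $L$ define an element $\kappa(L)$ of this group.

The complex orientation of $MU$ is a pointed map $x:K(\Z,2)\simeq\mathbb{CP}^\infty\to MU_2$ to the second space of the $\Omega$-spectrum $MU$. It is a homotopy section of the map induced by $MU\to H\Z$.

\begin{defn}
The \emph{first Chern class} of $L$ is
\[
c_1(L)=\hat x\circ\kappa(L)\in[\hEt X_+,\widehat{MU_2}]\cong A^2(X).
\]
\end{defn}

This class is natural, and $c_1(\Oh)=0$ because $x$ is pointed. Its image in $H^2_\et(X;\Zl)$ is the usual first Chern class because $x$ is a section.

\begin{prop}\label{axioms}
Let $E$ be $MU$ or $MU/\ell^\nu$, and let $X$ be in $\Sm/k$.

1. The map $A(X;E)\to A(X\times\mathbb A^1;E)$ is an equivalence.

2. Let $V\subset X$ be open, and let $e:X'\to X$ be an \'etale map in $\Sm/k$ that is an isomorphism over $(X-V)_{\mathrm{red}}$. Then $A(X,V;E)\to A(X',e^{-1}V;E)$ is an equivalence.

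3. Let $W$ be a vector bundle of rank $r$ on $X$, and let $\xi=c_1(\Oh(-1))\in A^2(\Pro(W))$. Then the map
\[
(1,\xi,\dots,\xi^{r-1}):\bigoplus_{i=0}^{r-1}\Sigma^{-2i}A(X;E)\longrightarrow A(\Pro(W);E)
\]
is an equivalence. The same holds for $\xi=c_1(\Oh(1))$.
\end{prop}

\begin{proof}
Each map is defined for all $MU$-modules $E$ and is natural in $E$. By Lemma \ref{devissage}, applied to its fibre, we may take $E=H\Zl$. By (\ref{verdier}), the assertions then become homotopy invariance \cite[VI.4.20]{Mi}, excision \cite[III.1.27]{Mi} and the projective bundle formula \cite[VII, \S2]{SGA5} for $H^*_\et(-;\Zl)$.
\end{proof}

For finite coefficients we also need a product.

\begin{lemma}\label{product}
In the homotopy category of $MU$-modules, $MU/\ell^\nu$ has an associative product whose unit is the reduction map. If $\ell^\nu\ne2$, the product can be chosen commutative.
\end{lemma}

\begin{proof}
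Put $Q=MU/\ell^\nu$, let $\beta:Q\to\Sigma MU$ be the boundary map, and form smash products over $MU$. We use two facts from Strickland \cite[Proposition 3.1, Lemmas 3.2 and 3.6]{St}. First, $\ell^\nu$ acts as zero on $Q$, unital products on $Q$ exist, and all of them are associative. Second, if $\ell^\nu$ acts as zero on a module $N$, then a map $Q\wedge Q\to N$ vanishing on both copies of $Q$ equals $v(\beta\wedge\beta)$ for a unique $v\in\pi_2N$.

The switch map $\sigma$ changes the sign of $\beta\wedge\beta$. For a product $\mu$, write $\mu\sigma-\mu=c(\beta\wedge\beta)$. If $c=2w$, then $\mu+w(\beta\wedge\beta)$ is a commutative product. This settles the case of odd $\ell$.

Let $\ell=2$ and $\nu\ge2$. Let $r:Q\to MU/2$ be the reduction and $\mu'$ a product on $MU/2$. Since $\beta r=2^{\nu-1}\beta$ and $2\pi_2(MU/2)=0$, the map $\mu'(r\wedge r)$ is $\sigma$-invariant. It differs from $r\mu$ by a map $v(\beta\wedge\beta)$, which is also $\sigma$-invariant since $v=-v$. Hence $r\mu$ is $\sigma$-invariant. So $r(c)=0$, and $c$ is divisible by $2$.
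\end{proof}

We recall Panin's theorem, with the numbering of the preprint version of \cite{Pa}; see also \cite[\S1]{Le}. A \emph{ring cohomology theory} on open pairs in $\Sm/k$ has localization sequences, \'etale excision and homotopy invariance. It also has a natural, associative and unital cross product that satisfies the Leibniz rule in the first variable. A \emph{Chern structure} consists of natural, universally central classes $c_1(L)$ of degree $2$ such that $c_1(\Oh)=0$ and $1,c_1(\Oh(-1))$ is a basis for the cohomology of $X\times\Pro^1$ over that of $X$.

By \cite[Theorems 3.2.4, 4.1.4 and 4.7.1]{Pa}, a Chern structure determines an orientation and transfers $f_*$ for projective morphisms. The transfers raise degrees by twice the codimension. They are functorial and satisfy the projection formula and transversal base change. Moreover $s^*s_*(1)=c_1(L)$ for the zero section $s$ of $L$. They are constructed from pullbacks, products and Chern classes, so a morphism of ring cohomology theories that preserves $c_1$ commutes with them.

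\begin{proof}[Proof of Theorem \ref{B}]
Let $E$ be $MU$, or $MU/\ell^\nu$ with a product from Lemma \ref{product}. Localization holds by definition. Excision and homotopy invariance are in Proposition \ref{axioms}.

The two projections and the product of $E$ give a map
\[
A(X;E)\wedge A(X';E)\to A(X\times X';E),
\]
natural in $X$ and $X'$. Take fibres in both variables and use excision for the cover of $V\times X'\cup X\times V'$ by its two pieces. This gives
\[
A(X,V;E)\wedge A(X',V';E)\to A(X\times X',\,V\times X'\cup X\times V';E).
\]
This cross product is associative and unital because the product of $E$ is. It is graded commutative when the product of $E$ is commutative. It satisfies the Leibniz rule because it is a map of fibre sequences in the first variable.

Classes coming from $A^{2*}(X)$ act on either side through the $MU$-module structure of $E$, so they are universally central. By Proposition \ref{axioms}, the images of the $c_1(L)$ form a Chern structure. Panin's theorem now gives the orientation and the transfers.

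In the commutative case, two axioms of \cite[Definition 1.1.2]{LM} remain. The projective bundle formula is part 3 of Proposition \ref{axioms}. Homotopy invariance for torsors under vector bundles follows from parts 1 and 2 by Mayer--Vietoris.
\end{proof}

\section{Algebraic versus profinite \'etale cobordism}

The projective bundle formula says that the presheaf $A$ is periodic. We use this to represent it by a motivic ring spectrum, and obtain $\phi$ from the universal property of $MGL$.

\subsection{Comparison with $MGL^{*,*}$}

We need two general results.

(a) Let $\mathcal C$ be a stable presentably symmetric monoidal $\infty$-category. Suppose that a symmetric monoidal functor $\Sm/k\to\mathcal C$ satisfies Nisnevich excision and $\mathbb A^1$-invariance, and that the cofibre of the image of $\infty\to\Pro^1$ is invertible. Then it extends to a symmetric monoidal left adjoint $\mathcal{SH}(k)\to\mathcal C$ \cite[Corollary 2.39]{Ro}.

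(b) Let $\mathbf E$ be a commutative ring spectrum in $\mathcal{SH}(k)$, and let $c\in\mathbf E^{2,1}(\Pro^\infty)$ restrict on $\Pro^1$ to minus the suspension of $1$. Then there is a unique ring map $MGL\to\mathbf E$ sending $c_1^{MGL}(\Oh(-1))$ to $c$ \cite{PPR}.

\begin{prop}\label{phi}
There is a morphism of ring cohomology theories $\phi:MGL^{p,q}(X,V)\to A^p(X,V)$ that preserves first Chern classes. There is a compatible natural map with $\Zln$-coefficients.
\end{prop}

\begin{proof}
Consider modules over the presheaf of $E_\infty$-rings $A$ on $\Sm/k$. They are generated by the free modules $M(X)=A\wedge X_+$, and $M$ is symmetric monoidal. The class $-c_1(\Oh(-1))\in A^2(\Pro^1)$ vanishes at $\infty$. It defines a map
\[
u:M(\Pro^1)/M(\infty)\to\Sigma^2A .
\]
Let $\mathcal C$ be the stable localization of this module category that imposes Nisnevich excision and $\mathbb A^1$-invariance on $M$ and inverts all maps $M(X)\otimes u$. These relations are stable under tensoring with the generators, so the localization is symmetric monoidal. Proposition \ref{axioms} says that the unit $A$ is already local.

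By (a), $M$ extends to a symmetric monoidal left adjoint $\rho:\mathcal{SH}(k)\to\mathcal C$. Its right adjoint takes $A$ to a commutative ring spectrum $\mathbf A$. By adjunction, $\mathbf A^{p,0}(X,V)=A^p(X,V)$, compatibly with products. The equivalence $u^{-1}:\Sigma^2A\to\rho(\Pro^1,\infty)$ defines a unit $t\in\mathbf A^{0,1}(k)$. It is central because the switch on $S^2\wedge S^2$ has degree one. Thus
\[
\mathbf A^{*,*}(X,V)=A^*(X,V)[t^{\pm1}],
\]
and the $\Pro^1$-suspension of $1$ is $tu$.

The classes $t\,c_1(\Oh(-1))$ on the $\Pro^n$ are compatible. The restriction maps $A^*(\Pro^{n+1})\to A^*(\Pro^n)$ are surjective by Proposition \ref{axioms}. So these classes come from a unique $c\in\mathbf A^{2,1}(\Pro^\infty)$, and $c|_{\Pro^1}=-tu$. Now (b) gives a ring map $MGL\to\mathbf A$. Setting $t=1$ defines $\phi$.

By construction, $\phi$ preserves $c_1(\Oh(-1))$ on every $\Pro^n$. By Jouanolou's device, every line bundle on $X$ becomes a pullback of such an $\Oh(-1)$ on an affine torsor under a vector bundle over $X$. By homotopy invariance, $\phi$ preserves all first Chern classes.

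Finally, $\mathbf A/\ell^\nu$ represents $A/\ell^\nu=A(-;MU/\ell^\nu)$. The map with finite coefficients is induced by $MGL/\ell^\nu\to\mathbf A/\ell^\nu$.
\end{proof}

It follows that $\phi$ commutes with transfers. It also sends Thom classes to \'etale Thom classes, which is how the map is specified in \cite[\S8.2]{Q1}.

\subsection{Comparison with $\Omega^*$}

Over any field, $\Omega^*(X)$ is generated as a module over the Lazard ring $\mathbb L$ by cycles $[f:X'\to X,L_1,\dots,L_r]$. Here $X'$ is smooth, $f$ is projective, and the $L_i$ are line bundles on $X'$. For an oriented cohomology theory $B$, the canonical map $\theta_B:\Omega^*\to B$ sends this cycle to
\[
f_*\big(c_1(L_1)\cdots c_1(L_r)\big).
\]
It is $\mathbb L$-linear, where $\mathbb L$ acts on $B$ through its formal group law \cite[\S\S2.4, 5.2]{LM}.

\begin{proof}[Proof of Theorem \ref{C}]
The map $\phi$ of Proposition \ref{phi} preserves products, Chern classes and transfers. Hence it preserves the formal group law and the displayed expression. Therefore $\phi\circ\theta_{MGL}=\theta_{\hMU}$.

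With $\Zln$-coefficients, all three maps are compatible with reduction from integral coefficients. Since $\Omega^*(X)\to\Omega^*(X;\Zln)=\Omega^*(X)/\ell^\nu$ is surjective, the factorization holds there as well.
\end{proof}

\begin{thebibliography}{ELS\O}
\bibitem[Bo]{Bo} J.~M. Boardman, \emph{Conditionally convergent spectral sequences}, Contemp. Math. 239 (1999).
\bibitem[BF]{BF} A.~K. Bousfield, E.~M. Friedlander, \emph{Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets}, Lecture Notes in Math. 658 (1978).
\bibitem[De]{De} F.-X. Dehon, \emph{Cobordisme complexe des espaces profinis et foncteur $T$ de Lannes}, M\'em. Soc. Math. Fr. 98 (2004).
\bibitem[ELS\O]{ELSO} E. Elmanto, M. Levine, M. Spitzweck, P.~A. {\O}stv{\ae}r, \emph{Algebraic cobordism and \'etale cohomology}, Geom. Topol. 26 (2022); arXiv:1711.06258.
\bibitem[Fr]{Fr} E.~M. Friedlander, \emph{\'Etale homotopy of simplicial schemes}, Ann. of Math. Studies 104, 1982.
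\bibitem[Ho]{Ho} M. Hoyois, \emph{Cdh descent in equivariant homotopy K-theory}, Doc. Math. 25 (2020); arXiv:1604.06410.
\bibitem[Is]{Is} D.~C. Isaksen, \emph{Generalized cohomology of pro-spectra}, arXiv:math/0408179.
\bibitem[Ja]{Ja} J.~F. Jardine, \emph{Generalized \'etale cohomology theories}, Birkh\"auser, 1997.
\bibitem[Le]{Le} M. Levine, \emph{Oriented cohomology, Borel--Moore homology and algebraic cobordism}, Michigan Math. J. 57 (2008); arXiv:0807.2257.
\bibitem[LM]{LM} M. Levine, F. Morel, \emph{Algebraic cobordism}, Springer, 2007.
\bibitem[Ma]{Ma} J.~P. May, \emph{Simplicial objects in algebraic topology}, Van Nostrand, 1967.
\bibitem[Mi]{Mi} J.~S. Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.
\bibitem[Mo]{Mo} F. Morel, \emph{Ensembles simpliciaux profinis et interpr\'etation g\'eom\'etrique du foncteur $T$}, Bull. Soc. Math. France 124 (1996).
\bibitem[Pa]{Pa} I. Panin, \emph{Push-forwards in oriented cohomology theories of algebraic varieties II}, preprint, 2003. See also \emph{Oriented cohomology theories of algebraic varieties}, K-Theory 30 (2003), and Part II (after I. Panin and A. Smirnov), Homology Homotopy Appl. 11 (2009).
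\bibitem[PPR]{PPR} I. Panin, K. Pimenov, O. R\"ondigs, \emph{A universality theorem for Voevodsky's algebraic cobordism spectrum}, Homology Homotopy Appl. 10 (2008); arXiv:0709.4116.
\bibitem[Q1]{Q1} G. Quick, \emph{Profinite \'etale cobordism}, arXiv:math/0506332.
\bibitem[Q2]{Q2} G. Quick, \emph{Stable \'etale realization and \'etale cobordism}, Adv. Math. 214 (2007); arXiv:math/0608313.
\bibitem[Q3]{Q3} G. Quick, \emph{Torsion algebraic cycles and \'etale cobordism}, Adv. Math. 227 (2011); arXiv:0911.0584.
\bibitem[Ro]{Ro} M. Robalo, \emph{K-theory and the bridge from motives to noncommutative motives}, Adv. Math. 269 (2015).
\bibitem[SGA5]{SGA5} A. Grothendieck et al., \emph{Cohomologie $\ell$-adique et fonctions $L$}, Lecture Notes in Math. 589, 1977.
\bibitem[St]{St} N.~P. Strickland, \emph{Products on $MU$-modules}, Trans. Amer. Math. Soc. 351 (1999); arXiv:math/0011122.
\bibitem[Su]{Su} D. Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. 100 (1974).
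\end{thebibliography}

\end{document}
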